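\documentclass[leqno,10pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Heis}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\pO}{{\partial\Omega}}
\newcommand{\bQ}{{\mathbf Q}}
\newcommand{\bZ}{{\mathbf Z}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\sd}{\mathsf d}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\fp}{f.p.}

\title{Complete heat asymptotics for sub-Riemannian domains\\ with characteristic points}
\author{Claude}
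\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the heat content and the Dirichlet heat trace of a smoothly bounded domain in a step two sub-Riemannian manifold have short time expansions to all orders, provided that the characteristic points of the boundary are nondegenerate. This covers generic domains in contact manifolds and all smoothly bounded convex domains in Heisenberg groups. The expansions contain logarithmic terms, which come from the characteristic set. In the first Heisenberg group we compute the first logarithmic term of the heat content, and we show that for every smoothly bounded convex domain the noncharacteristic formula holds through order $t^{3/2}$ and fails at order $t^2$. The proof treats characteristic points as conical singularities.
\end{abstract}

\tableofcontents

\section{Introduction}

We start from the Riemannian situation. Let $\Omega$ be a relatively compact, smoothly bounded domain in a Riemannian $n$-manifold with volume $\omega$, and let $\triangle$ be the Dirichlet Laplacian of $\Omega$. The {\bf heat content} and the {\bf heat trace} of $\Omega$ are
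\begin{equation}\label{eq-QZ}
\bQ_\Omega(t)=\int_\Omega e^{t\triangle}1\,d\omega,\qquad \bZ_\Omega(t)=\Tr e^{t\triangle}.
\end{equation}
Both $\bQ_\Omega(t)$ and $t^{n/2}\bZ_\Omega(t)$ have complete expansions in powers of $\sqrt t$, whose coefficients are integrals of local invariants. For the heat content this is due to van den Berg and Gilkey \cite{BG}; see also \cite{BL,Savo}. The first three coefficients give the volume, the perimeter and the total mean curvature.

The sub-Riemannian study of $\bQ_\Omega$ began with Tyson and Wang \cite{TW}, who found these three terms in the first Heisenberg group $\Heis$. Rizzi and Rossi \cite{RR} then proved, in any sub-Riemannian manifold, that
\begin{equation}\label{eq-RR}
\bQ_\Omega(t)\sim\omega(\Omega)+\sum_{k\ge1}t^{k/2}\int_{\pO}\alpha_k\,d\sigma ,
\end{equation}
where $\sigma$ is the horizontal perimeter measure and the $\alpha_k$ are explicit local densities. Related results for the relative and the fractional heat content are in \cite{ARR,GLPS}. Complete heat trace expansions on closed equiregular manifolds can be found in \cite{BGS,IT,CHT1}.

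Both \cite{TW} and \cite{RR} assume that $\pO$ has no {\bf characteristic points}, that is, no points where the horizontal space is tangent to $\pO$. In $\Heis$ this excludes every domain diffeomorphic to a ball. At a characteristic point, solutions of the Dirichlet problem need not be smooth \cite{Jer}, and the densities $\alpha_k$ blow up. Rizzi and Rossi showed that $\alpha_5$ need not be integrable, and asked up to which order \eqref{eq-RR} survives in $\Heis$. In this paper we find the expansion which replaces \eqref{eq-RR}, to all orders, and we obtain the corresponding expansion of the heat trace.

Let $M$ be a connected $n$-manifold with a smooth positive measure $\omega$. Let $\cD\subset TM$ be a distribution of constant rank $m<n$ and of {\bf step two}, $\cD+[\cD,\cD]=TM$, equipped with a metric. The homogeneous dimension is $Q=m+2(n-m)$, and the sub-Laplacian is $\triangle=\diver_\omega\nabla$, where $\nabla$ is the horizontal gradient. Let $\Omega=\{\varphi>0\}$ be relatively compact, with $\varphi$ smooth and $d\varphi\ne0$ on $\pO$. In \eqref{eq-QZ} we use the Friedrichs extension of $\triangle$ from $C_c^\infty(\Omega)$. (The operator in \cite{TW} is $\frac12\triangle$.) Let $\Sigma\subset\pO$ be the set of characteristic points. The {\bf horizontal Hessian} at $p\in\Sigma$ is the linear map
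\[
\cD_p\ni v\mapsto(vX_1\varphi,\dots,vX_m\varphi)\in\R^m ,
\]
where $X_1,\dots,X_m$ is a local orthonormal frame of $\cD$. We assume one of the following.
\begin{itemize}
\item[(N)] The characteristic points are {\bf nondegenerate}: the horizontal Hessian is invertible at every $p\in\Sigma$.
\item[(C)] $\cD$ has corank one, $\Sigma$ is a finite disjoint union of compact submanifolds, and the kernel of the horizontal Hessian at every $p\in\Sigma$ is $T_p\Sigma$.
\end{itemize}
In both cases each component of $\Sigma$ is a submanifold of $\pO$ of some codimension $c\ge1$, and $c=m$ under (N). Let $\cI$ be the union of the sets $\{c+2,c+4,c+6,\dots\}$ over all components.

\begin{theorem}\label{thm-main}
Assume {\rm(N)} or {\rm(C)}. As $t\to0$ there are asymptotic expansions to all orders
\begin{align}
\bQ_\Omega(t)&\sim\sum_{k\ge0}a_kt^{k/2}+\log t\sum_{k\in\cI}b_kt^{k/2},\label{eq-main-Q}\\
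t^{Q/2}\,\bZ_\Omega(t)&\sim\sum_{k\ge0}a'_kt^{k/2}+\log t\sum_{k\in\cI}b'_kt^{k/2}.\label{eq-main-Z}
\end{align}
Moreover $a_0=\omega(\Omega)$, and for $1\le k<\min\cI$ the density $\alpha_k$ is integrable and $a_k=\int_{\pO}\alpha_k\,d\sigma$.
\end{theorem}

For every $k\notin\cI$, the coefficients $a_k$ and $a_k'$ are Hadamard finite parts of the noncharacteristic ones; see Theorem \ref{thm-weighted}. To our knowledge, \eqref{eq-main-Z} is new even when $\Sigma$ is empty.

\begin{corollary}\label{cor}
Condition {\rm(N)}, and hence Theorem \ref{thm-main}, holds
\begin{itemize}
\item[(1)] for an open dense set of domains, in the $C^\infty$ topology, in every contact sub-Riemannian manifold;
\item[(2)] for every smoothly bounded convex domain in a Heisenberg group, or more generally in a M\'etivier group;
\item[(3)] for every smoothly bounded domain with positive definite Euclidean second fundamental form in a step two Carnot group.
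\end{itemize}
In {\rm(2)} and {\rm(3)} the domains are bounded and we use exponential coordinates.
\end{corollary}

By the Mellin transform, \eqref{eq-main-Z} continues the Dirichlet spectral zeta function meromorphically to $\mathbb C$. In a contact manifold under (N), logarithms occur in $\bZ_\Omega(t)$ only as $t^j\log t$ with $j=0,1,2,\dots$, so all poles are simple.

Our second theorem shows that the new terms are really present. As in \cite{TW}, we model $\Heis$ on $\R^3$ with Lebesgue measure and the orthonormal frame $X_1=\partial_1-x_2\partial_3$, $X_2=\partial_2+x_1\partial_3$. Given $p\in\Sigma$, an isometry moves $p$ to the origin and puts $\Omega$ locally in the form
\begin{equation}\label{eq-normal}
x_3>\tfrac12(\kappa_1x_1^2+\kappa_2x_2^2)+O(|(x_1,x_2)|^3).
\end{equation}
The point $p$ is nondegenerate exactly when $1+\kappa_1\kappa_2\ne0$.

\begin{theorem}\label{thm-heis}
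Let $\Omega\subset\Heis$ be a bounded domain with smooth boundary satisfying {\rm(N)}. Then
\[
\bQ_\Omega(t)=\Vol(\Omega)+\sum_{k=1}^3t^{k/2}\int_{\pO}\alpha_k\,d\sigma+b_4\,t^2\log t+a_4\,t^2+O(t^{5/2}),
\]
where
\begin{equation}\label{eq-b4}
b_4=-\frac{\pi}{256}\sum_{p\in\Sigma}\frac{(\kappa_1+\kappa_2)(5\kappa_1^2-2\kappa_1\kappa_2+5\kappa_2^2+32)}{|1+\kappa_1\kappa_2|}.
\end{equation}
If $\kappa_1=\kappa_2=0$ at every characteristic point, then $\alpha_4$ is integrable and
\begin{equation}\label{eq-a4}
a_4=\int_{\pO}\alpha_4\,d\sigma+\frac{12\,\zeta(3)}{\pi^2}\,\#\Sigma .
\end{equation}
\end{theorem}

For example, $b_4=-5\pi/16$ for the Euclidean unit ball, while \eqref{eq-a4} applies to the Kor\'anyi ball with $\#\Sigma=2$. A convex domain has $\Sigma\neq\emptyset$ and $\kappa_1,\kappa_2\ge0$. Thus for \emph{every} smoothly bounded convex domain in $\Heis$, formula \eqref{eq-RR} is correct through $k=3$ and incorrect at $k=4$.

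The closest earlier result that we know is the recent Steiner formula of Barilari, Bellini and Rossi \cite{BBR}. They expand the volume of the $\epsilon$-tube around a surface in $\Heis$, assuming $1+\kappa_1\kappa_2\ne0$ and, for nonhomogeneous surfaces, $\kappa_1\ne\kappa_2$. They find finite parts, point contributions, and logarithms from the order $\epsilon^4$ on. Their proof rests on explicit geodesics and cut times, which have no counterpart for the Dirichlet problem.

Our scheme comes from the theory of conical singularities. We use weighted spaces in the manner of Kondrat'ev \cite{Kon} and the singular asymptotics lemma of Br\"uning and Seeley \cite{BS}, and we localize by finite propagation speed as in \cite{CGT}. For manifolds without boundary, Colin de Verdi\`ere, Hillairet and Tr\'elat \cite{CHT1,CHT2} combined smooth dependence of rescaled heat kernels with a similar decomposition into scales. The main new step is Lemma \ref{lemma-smooth}: the rescaled heat content and heat trace depend smoothly on the scale, down to scale zero, although the solutions themselves are singular on $\Sigma$.

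The paper is organized as follows. Section \ref{sec-geom} sets up coordinates and dilations. In Section \ref{sec-red} we reduce Theorem \ref{thm-main} to three lemmas. Two of these are proved in Section \ref{sec-proofs}. Section \ref{sec-heis} contains the proof of Theorem \ref{thm-heis}. The third lemma and two auxiliary calculations are placed in an appendix.

We close with some questions that we leave open. We have not computed the logarithmic coefficients of the heat trace; in $\Heis$, the number $-b'_4$ is the residue of the zeta function at the origin. Condition (N) is not generic in higher corank, and we do not treat distributions of higher step. Finally, at an isolated degenerate point the characteristic set changes in the rescaling limit. It would be interesting to know whether Jerison's singular exponents \cite{Jer} then enter the expansions.

\section{Geometric preliminaries}\label{sec-geom}

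\subsection{Adapted coordinates}

Write points of $\R^n$ as $(x,z)\in\R^m\times\R^{n-m}$, and put $\delta_r(x,z)=(rx,r^2z)$. A {\bf local structure} $\cS$ on a ball $U$ centered at $0$ consists of a step two distribution $\ker(dz-w\,dx)$, where $w$ is a smooth matrix function, an orthonormal frame
\[
X_i=\sum_jb_{ij}\Big(\partial_{x_j}+\sum_\alpha w_{\alpha j}\partial_{z_\alpha}\Big),
\]
a smooth positive density $\omega\,dx\,dz$, and a set $\Pi$ which plays the role of $\Omega$. There are three types. In each we single out a group $u$ of the coordinates, of homogeneous dimension $Q_u$.
\begin{itemize}
\item Type 0: $\Pi=\R^n$, the group $u$ is empty, and $Q_u=0$.
\item Type 1: $\Pi=\{x_1>0\}$, $u=x_1$, and $Q_u=1$.
\item Type 2: $\Pi=\{z_1>0\}$, $x=(x',x'')$ with $x'\in\R^c$, $u=(x',z_1)$, and $Q_u=c+2$. Denoting the first row of $w$ by $w_1$, we require that for some $c_0>0$
\begin{equation}\label{eq-type2}
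w=0\ \text{ on }\{u=0\},\qquad |w_1|\ge c_0|x'|\ \text{ on }\{z_1=0\}.
\end{equation}
\end{itemize}
The remaining coordinates are called $v$, and $S=\{u=0\}$. In type 1 there are no characteristic points, and in type 2 the characteristic set is $S$. In a {\bf smooth family} $\cS_a$, the functions $w,b,\omega$ depend smoothly on a finite-dimensional parameter $a$, the type and the group $u$ are fixed, and $c_0$ is locally uniform.

\begin{lemma}\label{lemma-coord}
Assume {\rm(N)} or {\rm(C)}. Every $p\in\overline\Omega$ is the center of a local structure, of type 0 if $p\in\Omega$, of type 1 if $p\in\pO\setminus\Sigma$, and of type 2 if $p\in\Sigma$. In the first two cases the same coordinates serve for all nearby distributions.
\end{lemma}

\begin{proof}
The distribution has the form $\ker(dz-w\,dx)$ whenever $dx$ is injective on $\cD$, which is an open condition. At a noncharacteristic boundary point we can achieve this with $x_1=\varphi$.

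Let $p\in\Sigma$ and take $z_1=\varphi$. Then $X_i\varphi=\sum_jb_{ij}w_{1j}$. Under (C), choose $x$ so that $\Sigma=\{x'=0,z_1=0\}$. Then $w=w_1$ vanishes on $\Sigma$ and $\partial_{x'}w(p)$ is injective, which gives \eqref{eq-type2}. Under (N), take $x_i=X_i\varphi$ and $x'=x$, and complete $(x,z_1)$ to a coordinate system by functions $z''$. Then $|w_1|\asymp|x|$. If $w''$ denotes the other rows of $w$, replacing $z''$ by $z''-w''(0,0,z'')x$ makes these rows vanish on $\Sigma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In corank one, (N) says that the $1$-jet of $\varphi$ is transverse to the submanifold $\{\varphi=0,\ d\varphi|_\cD=0\}$ of the jet space. So (1) follows from Thom's transversality theorem and compactness.

In a step two Carnot group, the integral curves of left invariant fields are straight lines. Hence the symmetric part of $(X_iX_j\varphi(p))$ is the Euclidean Hessian of $\varphi$ on $\cD_p\subset T_p\pO$. It is definite in case (3) and semidefinite in case (2). The skew part is $\frac12d\varphi([X_i,X_j])$, which in a M\'etivier group is invertible by definition. When the symmetric part is semidefinite, a null vector of the matrix is a null vector of both parts. This proves (2) and (3).
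\end{proof}

\subsection{Rescaled structures}

Let $\cS$ be a local structure and let $y\in S$ be close to $0$. The affine map
\[
A_{y,r}(x,z)=y+(rx,\ r^2z+r\,w(y)x)
\]
preserves $\Pi$ and $S$ for $r>0$, and in type 2 also for $r<0$. Let $\cS_{y,r}$ be the structure of the same type with data
\[
w^{y,r}=r^{-1}\big(w\circ A_{y,r}-w(y)\big),\qquad b\circ A_{y,r},\qquad\omega\circ A_{y,r}.
\]
For $r>0$ this is the pullback of $\cS$ by $A_{y,r}$, with distances divided by $r$ and volumes by $r^Q$. The data are smooth in $(y,r)$ across $r=0$. The brackets of $\cS_{y,0}$ have the same structure constants modulo $\cD$ as those of $\cS$ at $y$, so the step is still two. In type 2 we have $w(y)=0$, and \eqref{eq-type2} passes to $w^{y,r}$ with the same $c_0$. Therefore, on any given ball, $\cS_{y,r}$ is a smooth family for $y$ and $r$ small. In type 2,
\begin{equation}\label{eq-parity}
\cS_{y,-r}\ \text{ is the pullback of }\ \cS_{y,r}\ \text{ by }\ \delta_{-1},
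\end{equation}
up to the sign of the frame.

\subsection{The noncharacteristic densities}

Let $\sd$ be the signed Carnot--Carath\'eodory distance to $\pO$, positive inside. It is smooth near $\pO\setminus\Sigma$. Put $\cN\chi=2\nabla\sd\cdot\nabla\chi+\chi\triangle\sd$. We use the following form of \eqref{eq-RR}, from \cite[Theorem 1.1, Proposition 1.2 and the end of \S1.1]{RR}. It holds for every sub-Riemannian structure, possibly of varying rank, for which $\pO$ is noncharacteristic. If $\chi\in C^\infty(\overline\Omega)$, then
\begin{equation}\label{eq-RRw}
\int_\Omega\chi\,e^{t\triangle}1\,d\omega\sim\int_\Omega\chi\,d\omega-\sum_{k\ge1}t^{k/2}\int_{\pO}D_k\chi\,d\sigma .
\end{equation}
Here $D_k$ is a universal homogeneous polynomial of degree $k-1$ in $\cN$ and $\triangle$, which have degrees $1$ and $2$. The densities are $\alpha_k=-D_k1$. In terms of the horizontal mean curvature $H=-\triangle\sd$,
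\[
\alpha_1=-\frac2{\sqrt\pi},\qquad\alpha_2=\frac H2,\qquad\alpha_3=\frac{\cN H}{6\sqrt\pi},\qquad\alpha_4=\frac{\triangle H}{16}.
\]
In a chart of type 2, the map $A_{y,r}$ pulls back $D_k$ and $\sigma$ to
\begin{equation}\label{eq-Dscale}
r^{1-k}D_k^{y,r}\qquad\text{and}\qquad r^{Q-1}\sigma^{y,r},
\end{equation}
where the superscripts refer to $\cS_{y,r}$. On compact subsets of $\partial\Pi\setminus S$, both $D_k^{y,r}$ and $\sigma^{y,r}$ are smooth in $(y,r)$ down to $r=0$. Indeed, there the signed distance solves a noncharacteristic Cauchy problem for the equation $|\nabla\sd|=1$.

\section{Analytic preliminaries}\label{sec-red}

\subsection{First reduction: finite propagation speed}

A {\bf compact model} is a compact $n$-manifold with boundary $Y$, with a smooth positive measure $\omega$ and finitely many smooth vector fields $V_i$ which, together with the brackets $[V_i,V_j]$, span every tangent space. Let $\cV$ be the closure of $C_c^\infty(\operatorname{int}Y)$ in the norm
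\[
\|g\|_\cV^2=\int|g|^2\,d\omega+\sum_i\int|V_ig|^2\,d\omega ,
\]
and let $L=\sum V_i^*V_i$ be the associated self-adjoint operator. By a partition of unity, $\overline\Omega$ is a compact model with $L=-\triangle$. The subelliptic estimate \eqref{eq-half} shows that $L$ has discrete spectrum, with
\begin{equation}\label{eq-eig}
1+\lambda_j\ge cj^{1/n}.
\end{equation}

For an even Schwartz function $f$, a smooth function $\chi$ and $h>0$, let $\Phi(h;\chi)$ denote either of
\[
\int\chi\,f(h\sqrt L)1\,d\omega,\qquad h^Q\Tr\big(\chi f(h\sqrt L)\big).
\]
We treat both at once. For the Gaussian $f(\mu)=e^{-\mu^2}$ and $h=\sqrt t$, $\chi=1$, these are the left sides of \eqref{eq-main-Q} and \eqref{eq-main-Z}. Let $\cP$ be the space of even $f$ whose Fourier transform $\hat f$ is smooth and supported in $[-1,1]$, with the seminorms $\|\hat f\|_{C^N}$.

Cover $\Sigma$ by finitely many small charts of type 2, with coordinates $u_i$. Choose smooth $\theta_i$ supported in these charts with $\sum\theta_i=1$ near $\Sigma$. If $\Sigma$ is finite, we use one chart centered at each point. Fix a compactly supported smooth function $\psi_0(u)$, equal to $1$ near $0$ and invariant under $\delta_{-1}$. For $\chi\in C^\infty(\overline\Omega)$, the function
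\[
\chi_r=\chi\cdot\Big(1-\sum_i\theta_i\,\psi_0(\delta_{1/r}u_i)\Big)
\]
vanishes near $\Sigma$. We will prove the following more precise version of Theorem \ref{thm-main}.

\begin{theorem}\label{thm-weighted}
Assume {\rm(N)} or {\rm(C)}. Let $f$ be the Gaussian or an element of $\cP$, and let $\chi\in C^\infty(\overline\Omega)$.
\begin{itemize}
\item[(1)] If $\chi$ vanishes near $\Sigma$, then $\Phi(h;\chi)\sim\sum_{k\ge0}\Phi_k(\chi)h^k$ as $h\to0$.
\item[(2)] In general $\Phi(h;\chi)\sim\sum_{k\ge0}(A_k+B_k\log h)h^k$, where $B_k=0$ for $k\notin\cI$.
\item[(3)] As $r\to0$,
\[
\Phi_k(\chi_r)=\sum_{j=1}^k\gamma_{jk}r^{-j}+B_k\log r+\tilde A_k+O(r),
\]
and $\tilde A_k=A_k$ for $k\notin\cI$.
\item[(4)] If $\cD$ has corank one and {\rm(N)} holds, then $A_Q-\tilde A_Q=\sum_{p\in\Sigma}\gamma_p\,\chi(p)$, where $\gamma_p$ depends only on $f$, $\psi_0$ and the limit structure $\cS_{p,0}$.
\end{itemize}
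\end{theorem}

A dyadic partition of unity on the Fourier side gives
\[
e^{-\mu^2}=\sum_{j\ge0}f_j(2^j\mu),\qquad f_j\in\cP,
\]
where every seminorm of $f_j$ is $O(2^{-jN})$ for all $N$. Accordingly
\begin{equation}\label{eq-dyadic}
\Phi_{\rm Gauss}(h;\chi)=\sum_{j\ge0}2^{-jQ'}\Phi_{f_j}(2^jh;\chi),
\end{equation}
with $Q'=0$ for the content and $Q'=Q$ for the trace. For any fixed $h_0>0$, the terms with $2^jh\ge h_0$ add up to $O(h^\infty)$ by \eqref{eq-eig}.

Suppose that Theorem \ref{thm-weighted} holds for $f\in\cP$, with all coefficients and remainders bounded by seminorms of $f$. Then we may insert the expansions in \eqref{eq-dyadic} and sum. The coefficients $\Phi_k$, $B_k$, $\tilde A_k$ and $\gamma_{\cdot k}$ for the Gaussian are the sums, with weights $2^{j(k-Q')}$, of those for $f_j$. The coefficient $A_k$ is the weighted sum of $A_k+B_k\log2^j$. Thus (1)--(3) pass to the Gaussian. So does (4), because the proof below shows that $B_Q$ has the same form as $A_Q-\tilde A_Q$.

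\emph{From now until the end of Section \ref{sec-proofs} we take $f\in\cP$, unless the Gaussian is mentioned.} All our estimates are linear in $f$ and bounded by its seminorms, and we do not repeat this. The advantage of $\cP$ is exact locality.

\begin{lemma}\label{lemma-local}
Suppose that the measures and quadratic forms of two compact models agree near the closed Carnot--Carath\'eodory $h$-neighborhood of $\supp\chi$. Then they give the same value of $\Phi(h;\chi)$. If they agree near $\supp\chi$, then their values for the Gaussian differ by $O(h^\infty)$.
\end{lemma}

\begin{proof}
We have $f(h\sqrt L)=\frac1{2\pi}\int_{-1}^1\hat f(s)\cos(sh\sqrt L)\,ds$. The operator $\cos(s\sqrt L)$ enlarges supports by at most $|s|$; this follows from the Davies--Gaffney estimate, which holds under Dirichlet conditions \cite{Sik}. Thus a wave with smooth initial data supported near $\supp\chi$ stays in the common region up to time $h$. It then solves the wave equation of the second model, and by uniqueness the two waves coincide. Hence the operator $f(h\sqrt L)\chi$ is the same for both models, and it determines both functionals. The last claim follows from \eqref{eq-dyadic}.
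\end{proof}

Consequently $\Phi(\cS,h;\chi)$ makes sense for a local structure $\cS$, as long as the closed $h$-neighborhood of $\supp\chi$ is compact in $U$. We compute it in any compact model which agrees there with $\cS$ on $\overline\Pi$; one is constructed in Section \ref{sec-smooth}. By scaling,
\begin{equation}\label{eq-scale}
\Phi(\cS,rs;\chi\circ A_{y,r}^{-1})=r^Q\,\Phi(\cS_{y,r},s;\chi).
\end{equation}

\subsection{Second reduction: decomposition into scales}

We need three lemmas. In the first two, $\cS_a$ is a smooth family of local structures on $U$, and $\chi_a$ is a smooth family of functions supported in a fixed compact set $K_0\subset U$.

\begin{lemma}\label{lemma-smooth}
Suppose that the $h_0$-neighborhoods of $K_0$ lie in a fixed compact subset of $U$. Then $\Phi(\cS_a,h;\chi_a)$ is a smooth function of $(a,h)$ for $0<h<h_0$.
\end{lemma}

\begin{lemma}\label{lemma-nonchar}
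If $K_0$ contains no characteristic points, then $\Phi(\cS_a,h;\chi_a)$ extends smoothly, as a function of $(a,h)$, to $h=0$.
\end{lemma}

The third lemma is a simple case of the singular asymptotics lemma \cite{BS}. For $G\in C^\infty([0,r_0]\times[0,1])$, let $G_{\bullet k}(r)$, $G_{j\bullet}(s)$ and $G_{jk}$ be the Taylor coefficients of $s^k$, $r^j$ and $r^js^k$. We write $\fp\int_0$ for the constant term of $\int_\eta$, expanded in powers of $\eta$ and $\log\eta$ as $\eta\to0$.

\begin{lemma}\label{lemma-SAL}
As $h\to0$,
\[
\int_h^{r_0}G\Big(r,\frac hr\Big)\frac{dr}r\sim\sum_{k\ge0}h^k\Big(\fp\int_0^{r_0}\frac{G_{\bullet k}(r)}{r^{k+1}}\,dr+\fp\int_0^1\frac{G_{k\bullet}(s)}{s^{k+1}}\,ds-G_{kk}\log h\Big).
\]
If $G$ depends smoothly on parameters and all $G_{kk}$ vanish identically, then the left side is smooth in $h$ and the parameters up to $h=0$.
\end{lemma}

We now derive the formula to which these lemmas will be applied. Let $\cS$ be a local structure of any type, and let $\chi$ be supported close to $0$. For $y\in S$, the $u$-component of $A_{y,1}^{-1}(q)$ is $u(q)$. Call its $v$-component $v_y(q)$, and set $J(y,q)=|\det\partial_yv_y(q)|$. Then $J(0,0)=1$, and $J\equiv1$ in type 2. Fix a compactly supported smooth function $\beta(v)$, invariant under $\delta_{-1}$, with integral one. For small $r>0$ and $q\in\supp\chi$, the substitution $y\mapsto v_y(q)$ gives
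\[
r^{Q_u-Q}\int_S\beta\big(\delta_{1/r}v_y(q)\big)J(y,q)\,dy=1 .
\]
Here $y$ runs over a fixed small compact neighborhood of $0$ in $S$. If $S$ is a point, the integral means evaluation at that point. Let $\psi(u)$ be smooth and compactly supported, with $\psi=1$ in type 0. Multiplying by $\chi\,\psi(\delta_{1/r}u)$ and using \eqref{eq-scale}, we obtain for $0<r\le r_0$ and $0<s\le1$
\begin{equation}\label{eq-F}
\begin{split}
\Phi\big(\cS,rs;\chi\,\psi(\delta_{1/r}u)\big)&=r^{Q_u}F_\psi(r,s),\\
F_\psi(r,s)&=\int_S\Phi\big(\cS_{y,r},s;\chi_{y,r}\,\psi\,\beta\big)\,dy,
\end{split}
\end{equation}
where $\chi_{y,r}=(\chi J(y,\cdot))\circ A_{y,r}$. The frame of $\cS_{y,0}$ has constant $x$-components and linear $z$-components. So, if $r_0$ is small, the $2$-neighborhoods of $\supp(\psi\beta)$ for the structures $\cS_{y,r}$ lie in a fixed ball. By Lemma \ref{lemma-smooth}, $F_\psi$ is smooth on $[-r_0,r_0]\times(0,1]$.

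In types 1 and 2 take $\psi_0$ as above and put $\psi=\partial_r|_{r=1}\psi_0(\delta_{1/r}u)$, which vanishes near $S$. We have
\[
\psi_0(\delta_{1/r_0}u)=\psi_0(\delta_{1/h}u)+\int_h^{r_0}\psi(\delta_{1/r}u)\,\frac{dr}r .
\]
With $G=r^{Q_u}F_\psi$ it follows that
\begin{equation}\label{eq-decomp}
\Phi\big(\cS,h;\chi\,\psi_0(\delta_{1/r_0}u)\big)=h^{Q_u}F_{\psi_0}(h,1)+\int_h^{r_0}G\Big(r,\frac hr\Big)\frac{dr}r .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-weighted}]
Part (1) follows from Lemmas \ref{lemma-coord} and \ref{lemma-nonchar}, by a partition of unity. For the other parts, write
\[
\chi=\chi_{r_0}+\sum_i\chi\,\theta_i\,\psi_0(\delta_{1/r_0}u_i).
\]
The first term is covered by (1). To each of the others we apply \eqref{eq-decomp}; we drop the index $i$ and the sum over it.

Since $\psi$ vanishes near the characteristic set of every $\cS_{y,r}$, Lemma \ref{lemma-nonchar} with parameter $(y,r)$ shows that $F_\psi$ is smooth up to $s=0$. By \eqref{eq-parity} and the symmetry of $\psi_0$ and $\beta$, both $F_\psi$ and $F_{\psi_0}$ are even in $r$. As $Q_u=c+2$, the Taylor series of $h^{Q_u}F_{\psi_0}(h,1)$ contains only exponents in $\cI$, and $G_{k\bullet}=0$ for $k\notin\cI$. Lemma \ref{lemma-SAL} now gives (2), with $B_k=-G_{kk}$.

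By \eqref{eq-F}, $\Phi_k(\chi\,\theta\,\psi(\delta_{1/r}u))=r^{-k}G_{\bullet k}(r)$. Therefore
\[
\Phi_k(\chi_r)=\Phi_k(\chi_{r_0})+\int_r^{r_0}\frac{G_{\bullet k}(r')}{r'^{\,k+1}}\,dr' .
\]
Taylor expansion of $G_{\bullet k}$ gives the formula in (3). Comparing with Lemma \ref{lemma-SAL}, we see that $A_k-\tilde A_k$ is the coefficient of $h^k$ in $h^{Q_u}F_{\psi_0}(h,1)$ plus $\fp\int_0^1G_{k\bullet}(s)s^{-k-1}ds$. Both vanish for $k\notin\cI$.

In case (4), $S$ is a point and $Q_u=Q$. So $A_Q-\tilde A_Q$ and $B_Q$ are determined linearly by the functions
\[
F_{\psi_0}(0,1)=\chi(p)\,\Phi(\cS_{p,0},1;\psi_0),\qquad F_\psi(0,s)=\chi(p)\,\Phi(\cS_{p,0},s;\psi).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The expansions are Theorem \ref{thm-weighted}(2) for the Gaussian and $\chi=1$. It remains to identify the first coefficients of the heat content.

Formula \eqref{eq-RRw} remains true for our domain if $\chi$ vanishes near $\Sigma$. To see this, add to the generating fields some fields which vanish near $\supp\chi$ and span $TM$ along $\Sigma$. The boundary becomes noncharacteristic, and by Lemma \ref{lemma-local} the left side changes by $O(t^\infty)$. So, for $\chi=1$ and $k\ge1$,
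\begin{equation}\label{eq-Er}
\Phi_k(\chi_r)=\int_{\pO}\chi_r\alpha_k\,d\sigma+E_k(r),\qquad E_k(r)=\int_{\pO}(\chi_rD_k1-D_k\chi_r)\,d\sigma .
\end{equation}
Let $\varrho$ be a Riemannian distance in $\pO$ to a component of $\Sigma$ of codimension $c$. Near that component $d\sigma$ is comparable to $\varrho$ times the Riemannian area, and $|\alpha_k|\le C\varrho^{1-k}$ by \eqref{eq-Dscale}. Hence $\alpha_k$ is integrable there if $k<c+2$.

The integrand of $E_k(r)$ is supported where $\varrho\asymp r$. The functions $\chi_r\circ A_{y,r}$ are bounded in $C^\infty$ on compact sets, since in any two charts of type 2 the coordinates $x'$ vanish on $\Sigma$ and the coordinates $z_1$ differ by a smooth factor. By \eqref{eq-Dscale} the integrand is $O(r^{1-k})$, so the component contributes $O(r^{c+2-k})$ to $E_k(r)$. For $1\le k<\min\cI$ we conclude that $\Phi_k(\chi_r)\to\int\alpha_k\,d\sigma$. Also $\Phi_0(\chi_r)\to\omega(\Omega)$. Theorem \ref{thm-weighted}(3) completes the proof.
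\end{proof}

\section{Proofs of the lemmas}\label{sec-proofs}

\subsection{Proof of Lemma \ref{lemma-smooth}}\label{sec-smooth}

The form domain varies with $a$, and $\partial_aL$ need not be bounded relative to $L$. We therefore use a scale of weighted spaces, independent of $a$, in which each differentiation in $a$ costs a fixed amount of regularity. All constants below are locally uniform in $a$.

\medskip\noindent{\bf Step 1: a compact model.}
Choose $\theta\in C_c^\infty(U)$ with $0\le\theta\le1$ and $\theta=1$ near the $h_0$-neighborhoods of $K_0$. Choose a compact smooth domain $Y\subset\overline\Pi$ which agrees with $\overline\Pi$ near $\supp\theta$. As the fields $V_i$ take the $\theta X^a_i$ together with $(1-\theta)$ times each of the $n$ coordinate fields. As the density take $\theta\omega_a+1-\theta$. The operator is elliptic where $\theta<1$, and $d\theta=0$ where $\theta=1$, so this is a compact model. Denote its operator by $L_a$ and its form domain by $\cV_a$.

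In types 0 and 1 there are no characteristic points; put $\rho=1$ and $K=\emptyset$. In type 2 put
\[
\rho^2=z_1+|x'|^2+(1-\theta)^2,\qquad K=\{\rho=0\}\subset Y .
\]
Then $K$ is the characteristic set of the model for every $a$. By \eqref{eq-type2}, for all multi-indices $\gamma$,
\begin{equation}\label{eq-rho}
\begin{gathered}
|\partial_a^\gamma(V_iz_\alpha)|+|\partial_x\rho^2|\le C_\gamma\,\rho\quad\text{on }Y,\\
\sum_i|V_iz_1|^2\ge c\rho^2\quad\text{on }\partial Y\text{ near }K .
\end{gathered}
\end{equation}
Define Hilbert spaces $E^k\subset F^k$, $k\ge0$, by the norms
\[
\sum_{|\alpha|+|\alpha'|\le k}\big\|\rho^{|\alpha|+2|\alpha'|\mp1}\,\partial_x^\alpha\partial_z^{\alpha'}g\big\|^2_{L^2(Y)},
\]
with the upper sign for $E^k$ and the lower sign for $F^k$.

\medskip\noindent{\bf Step 2: Hardy's inequality.}
We claim that
\begin{equation}\label{eq-hardy}
\|g/\rho\|_{L^2}\le C\|g\|_{\cV_a},\qquad g\in\cV_a .
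\end{equation}
Only type 2 needs proof, and we may take $g\in C_c^\infty(\operatorname{int}Y)$. Let $\ell=\log\rho^2$. Then $|V_i\ell|\le C/\rho$ by \eqref{eq-rho}, and $\rho^{-2}\le\partial_{z_1}\ell+C/\rho$. Write $\partial_{z_1}=\sum c_iV_i+\sum c_{ij}[V_i,V_j]$ with smooth coefficients. In each of the terms $V_i(V_j\ell)$ integrate by parts once. This gives
\[
\int\frac{|g|^2}{\rho^2}\le C\int\frac{|g|}\rho\Big(|g|+\sum_i|V_ig|\Big),
\]
and \eqref{eq-hardy} follows. Thus $\cV_a\subset E^0$, and by duality $F^0\subset\cV_a'$.

\medskip\noindent{\bf Step 3: Whitney boxes.}
Fix a small $\eta>0$, and then a small $\rho_0>0$. For $q\in Y$ with $0<\rho(q)<\rho_0$ put $r=\eta\rho(q)$ and $T_q(x,z)=q+\delta_r(x,z)$, for $(x,z)$ in the unit ball $B$. By \eqref{eq-rho}, $\rho\asymp\rho(q)$ on $T_q(B)\cap Y$. The rescaled fields
\[
r\,T_q^*V_i=\sum_j\big((V_ix_j)\circ T_q\big)\,\partial_{x_j}+\sum_\alpha r^{-1}\big((V_iz_\alpha)\circ T_q\big)\,\partial_{z_\alpha}
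\]
are bounded in $C^\infty(B)$ uniformly in $q$, together with all their derivatives in $a$. If $T_q(B)$ meets $\partial Y$, then the rescaled boundary is a hyperplane $\{z_1=\text{const}\}$, and it is uniformly noncharacteristic by \eqref{eq-rho}.

The rescaled fields and their brackets also span uniformly. Near any point of $K$ we can choose $m$ of the $V_i$ with independent $x$-components, and $n-m$ brackets with independent $z$-components. After rescaling, the two diagonal blocks of the resulting $n\times n$ matrix are unchanged, while the off-diagonal blocks are $O(1/\eta)$ and $O(r)$. So its determinant is the product of the two diagonal determinants plus $O(\rho_0)$.

Since $\rho$ varies slowly on the boxes, we can select points $q_\nu$ such that the sets $T_{q_\nu}(\frac12B)$ cover $\{0<\rho<\rho_0\}$ and the sets $T_{q_\nu}(B)$ have bounded overlap, with a subordinate partition of unity that is uniformly smooth after rescaling \cite[\S1.4]{Hor}. We cover the rest of $Y$ by finitely many ordinary charts, with $r_\nu=1$. The squared norms of $E^k$ and $F^k$ are then comparable to
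\[
\sum_\nu r_\nu^{Q\mp2}\,\|g\circ T_{q_\nu}\|^2_{H^k}.
\]
This has three consequences.
\begin{itemize}
\item[(a)] $a\mapsto L_a$ is smooth with values in the bounded operators $E^{k+2}\to F^k$.
\item[(b)] If $g\in\cV_a$ and $L_ag\in F^k$, then $\|g\|_{E^{k+1}}\le C(\|L_ag\|_{F^k}+\|g\|_{E^0})$.
\item[(c)] The inclusion $E^{k+1}\to F^k$ belongs to the Schatten class of order $Q$.
\end{itemize}
Statement (a) is immediate. For (b), cover each rescaled box by a bounded number of balls and half-balls, apply Lemma \ref{lemma-reg} to $r_\nu^2L_a$, multiply the squared estimate by $r_\nu^{Q-2}$, and sum. For (c), the inclusion factors through the direct sum of $r_\nu^2$ times the inclusions $H^{k+1}\to H^k$ on the rescaled boxes. Its singular values are therefore controlled by the numbers $r_\nu^2j^{-1/n}$, $j\ge1$. Their $Q$-th powers are summable, because $Q>n$ and $\sum r_\nu^Q<\infty$ by volume comparison.

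\medskip\noindent{\bf Step 4: the resolvent.}
Let $\Gamma=\{(\mu+i)^2:\mu\in\R\}$. This parabola surrounds $[0,\infty)$ at distance at least one. For $\lambda\in\Gamma\cup\{-2\}$, the spectral theorem shows that $R_a(\lambda)=(L_a-\lambda)^{-1}$ maps $\cV_a'$ to $\cV_a$ with norm $O(|\lambda|)$. By Step 2 it maps $F^0$ to $E^0$. Applying (b) repeatedly to the equation $L_aR_ag=g+\lambda R_ag$, we obtain
\begin{equation}\label{eq-res}
\|R_a(\lambda)\|_{F^k\to E^{k+1}}\le C_k|\lambda|^{C_k}.
\end{equation}

Let $g\in F^k$ with $k\ge1$. Then $R_ag$ lies in $E^1$ and has zero trace on $\partial Y\setminus K$. Any such function belongs to $\cV_{a'}$ for every $a'$. Indeed, the $E^1$ norm dominates the $\cV_{a'}$ norm; multiplication by smooth cutoffs which vanish for $\rho\le\epsilon$ and equal one for $\rho\ge2\epsilon$ approximates the function in $E^1$; and the truncated functions lie in the usual space $H^1_0$. Also $(L_{a'}-\lambda)R_ag=g+(L_{a'}-L_a)R_ag$ in the interior, and the right side is in $F^0$. Hence
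\begin{equation}\label{eq-resid}
R_{a'}-R_a=-R_{a'}(L_{a'}-L_a)R_a\qquad\text{on }F^k,\ k\ge1 .
\end{equation}

\medskip\noindent{\bf Step 5: smoothness in trace norm.}
Consider $R_a(-2)^NR_a(\lambda)$. A \emph{word of length $l$} is obtained from this product by replacing, $l$ times, a resolvent $R$ by $RPR$. Here each $P$ is bounded from $E^{i+2}$ to $F^i$ for all $i$, and the resolvents may be taken at different values of $a$. Such a word consists of $l$ blocks $PR$ and $N+1$ further resolvents.

By \eqref{eq-res}, a block $PR$ maps $F^i$ to $F^{i-1}$ when $i\ge1$. A resolvent may be viewed as a bounded map $F^i\to F^{i+1}$ or, by (c), as an operator of Schatten class $Q$ on $F^i$. Suppose that $k\ge l$ and $N\ge l+Q$. View $l$ of the further resolvents in the first way and all the others in the second. Starting from $F^k$, the index never becomes negative and ends at $k$. By H\"older's inequality for Schatten norms, the word is of trace class on $F^k$. Its trace norm is at most $C|\lambda|^C$ times a product of norms of the factors $P$.

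By \eqref{eq-resid} and (a), the formal $a$-derivatives of order $j$ of $R_a(-2)^NR_a(\lambda)$ are sums of words of length at most $j$. The error in the first order Taylor formula for such a derivative is a sum of words of length at most $j+2$, of size $O(|a'-a|^2)$. So if $k\ge j+2$ and $N\ge j+2+Q$, the product is a $C^j$ family of trace class operators on $F^k$, with derivatives of polynomial growth in $\lambda$.

The function $f(h\sqrt\lambda)$ is entire. By the Paley--Wiener theorem it decays rapidly on and inside $\Gamma$, together with its derivatives in $h$, locally uniformly for $h>0$. With the appropriate orientation, Cauchy's formula gives
\[
f(h\sqrt{L_a})=\frac1{2\pi i}\int_\Gamma f(h\sqrt\lambda)\,(\lambda+2)^NR_a(-2)^NR_a(\lambda)\,d\lambda .
\]
Thus $f(h\sqrt{L_a})$ is a $C^j$ function of $(a,h)$ with values in the trace class of $F^k$.

\medskip\noindent{\bf Step 6: conclusion.}
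We have $1\in F^k$. Since $1/\rho\in L^2(Y)$, integration against $\chi_a\,d\omega_a$ is a smooth family of bounded functionals on $F^k$. So the content functional is $C^j$.

For the trace we must check that the traces on $F^k$ and on $L^2$ agree. Let $e_i$ be an orthonormal basis of eigenfunctions of $L_a$. By \eqref{eq-hardy} and (b), $\|e_i\|_{E^k}\le C(1+\lambda_i)^C$. In view of \eqref{eq-eig}, the series
\[
\chi_af(h\sqrt{L_a})=\sum_if(h\sqrt{\lambda_i})\,\langle\,\cdot\,,e_i\rangle\,\chi_ae_i
\]
converges absolutely in trace norm on both spaces. Both traces therefore equal $\sum_if(h\sqrt{\lambda_i})\langle\chi_ae_i,e_i\rangle$. Since $j$ is arbitrary, the lemma is proved. \qed

\subsection{Proof of Lemma \ref{lemma-nonchar}}

The statement is local in $a$. By a partition of unity and Lemma \ref{lemma-coord}, we may assume that the family is of type 0 or 1 and that $\chi_a$ is supported close to $0$. Formulas \eqref{eq-F} and \eqref{eq-decomp} hold with the parameter $a$, which we suppress.

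In type 0, \eqref{eq-F} reads $\Phi(h;\chi)=F_1(h,1)$, which is smooth at $h=0$. This proves the lemma whenever the support avoids the boundary.

We also need the form of the coefficients. The Taylor coefficients of $\chi_{y,r}$ at $r=0$ are polynomials in $(x,z)$ whose coefficients depend linearly on finite jets of $\chi$ at $y$. Hence the coefficient of $h^k$ in $F_1(h,1)$ is the integral over $y$ of a linear differential operator with smooth coefficients applied to $\chi$. After integration by parts,
\begin{equation}\label{eq-interior}
\Phi_k(\chi)=\int\chi\,\mathsf e_k\,dx\,dz
\end{equation}
with $\mathsf e_k$ smooth.

Now consider type 1. The function $\chi\cdot(1-\psi_0(x_1/r_0))$ is supported away from the boundary, so it suffices to study \eqref{eq-decomp}. Its first term is smooth. The function $\psi$ is supported away from the boundary, so the interior case, with $(y,r)$ as further parameters, shows that $G=rF_\psi$ is smooth up to $s=0$.

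The structure $\cS$ is defined on all of $U$ and can also be regarded as one of type 0. By Lemma \ref{lemma-local}, formula \eqref{eq-interior} holds for $\chi$ supported in the open half-space, with densities $\mathsf e_k$ that are smooth across $\{x_1=0\}$. By \eqref{eq-F},
\[
G_{\bullet k}(r)=r^k\int_{x_1>0}\chi\,\psi(x_1/r)\,\mathsf e_k\,dx\,dz=O(r^{k+1}).
\]
So every $G_{kk}$ vanishes, and the integral in \eqref{eq-decomp} is smooth by Lemma \ref{lemma-SAL}. \qed

\section{The first Heisenberg group}\label{sec-heis}

In this section we prove Theorem \ref{thm-heis}, and $\Phi$ is the heat content. Here $\cI=\{4,6,8,\dots\}$, so only \eqref{eq-b4} and \eqref{eq-a4} remain to be shown. Write $x=(x_1,x_2)$.

If $\pO$ is the graph $x_3=F(x)$ in \eqref{eq-normal}, then $(x,\,z=x_3-F(x))$ is a chart of type 2. The limit $\cS_{p,0}$ is the Heisenberg structure on the domain above the paraboloid $x_3=\frac12(\kappa_1x_1^2+\kappa_2x_2^2)$. By \eqref{eq-Dscale} with $k=Q=4$ we have two facts.
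\begin{itemize}
\item[(i)] The measure $\alpha_4\,d\sigma$ differs from that of the paraboloid by $O(|x|^{-1})\,dx$.
\item[(ii)] As $r\to0$, the term $E_4(r)$ in \eqref{eq-Er} converges to the sum over $p\in\Sigma$ of the integrals $\int(D_4\psi_0-\psi_0D_41)\,d\sigma$ over the paraboloids.
\end{itemize}

\subsection{Proof of equation (\ref{eq-b4})}

Near the noncharacteristic part of the boundary, put
\[
N=\nabla\sd=\cos\vartheta\,X_1+\sin\vartheta\,X_2,\qquad T=-\sin\vartheta\,X_1+\cos\vartheta\,X_2,
\]
and let $Z=[X_1,X_2]=2\partial_3$, $P=Z\sd$ and $Z'=Z-PN$. The fields $T$ and $Z'$ are tangent to the level sets of $\sd$, and $H=-\diver N=-T\vartheta$. Apply to $\sd$ the identities
\[
[N,T]=Z-(N\vartheta)N-(T\vartheta)T,\qquad[Z,N]=(Z\vartheta)T,\qquad[Z,T]=-(Z\vartheta)N .
\]
This gives $N\vartheta=P$, $NP=0$ and $Z\vartheta=TP$. Hence $[N,T]=Z'+HT$, and
\[
NH=H^2+P^2-2TP,\qquad N(TP)=Z'P+H\,TP,\qquad\diver Z'=PH .
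\]
Substituting these into $\triangle H=N^2H-H\,NH+\diver((TH)T)$, we find
\begin{equation}\label{eq-DH}
16\,\alpha_4=\triangle H=H^3-4H\,TP+3HP^2+\diver\big((TH)T-2PZ'\big).
\end{equation}
For a field tangent to the level sets of $\sd$, the divergence agrees on the boundary with the divergence with respect to $\sigma$.

Now take the paraboloid, with $\varphi=x_3-\frac12(\kappa_1x_1^2+\kappa_2x_2^2)$. On it,
\[
W:=(X_1\varphi,X_2\varphi)=(-\kappa_1x_1-x_2,\ x_1-\kappa_2x_2)=|W|(\cos\vartheta,\sin\vartheta),
\]
and $d\sigma=|W|\,dx=|1+\kappa_1\kappa_2|^{-1}|W|\,dW$. Let $e=\kappa_1\sin^2\vartheta+\kappa_2\cos^2\vartheta$. Differentiating $W$ along $T$ gives
\[
H=\frac e{|W|},\qquad P=\frac2{|W|},\qquad TP=\frac{2-2(\kappa_1-\kappa_2)\sin\vartheta\cos\vartheta}{|W|^2}.
\]
The first three terms on the right of \eqref{eq-DH} therefore add up to
\[
|W|^{-3}\big(e^3+4e+8(\kappa_1-\kappa_2)\,e\sin\vartheta\cos\vartheta\big).
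\]
The mean of the expression in parentheses over $\vartheta$ is
\[
\mathsf m=\tfrac1{16}(\kappa_1+\kappa_2)(5\kappa_1^2-2\kappa_1\kappa_2+5\kappa_2^2+32).
\]
By homogeneity, the field in the last term of \eqref{eq-DH} has the same flux through all the curves $|W|=r$. Thus
\[
\int_{r<|W|<1}\alpha_4\,d\sigma=-\frac{\pi\,\mathsf m}{8\,|1+\kappa_1\kappa_2|}\log r .
\]
By (i), (ii) and \eqref{eq-Er}, $\Phi_4(\chi_r)$ equals the sum of these expressions over $p\in\Sigma$, up to $O(1)$. Theorem \ref{thm-weighted}(3) identifies the coefficient of $\log r$ with $B_4$. Since $h=\sqrt t$, we have $b_4=B_4/2$, which is \eqref{eq-b4}. \qed

\subsection{Proof of equation (\ref{eq-a4})}

The paraboloid is now the plane $\{x_3=0\}$. Call a function \emph{radial} if near this plane it depends only on $|x|$, and choose $\psi_0$ radial. We claim that for the half-space $\{x_3>0\}$,
\begin{equation}\label{eq-radial}
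D_4\chi=0\quad\text{on the punctured plane, for all radial }\chi .
\end{equation}
The isometry $(x_1,x_2,x_3)\mapsto(x_1,-x_2,-x_3)$ preserves $\triangle$ and $\chi$ and changes the sign of $\cN$. It changes the sign of $D_4$, because each monomial of $D_4$ contains $\cN$ an odd number of times. On the other hand, $D_4\chi$ is invariant under rotations about the $x_3$-axis, so its restriction to the plane is preserved by this isometry. This proves \eqref{eq-radial}.

By (i), (ii) and \eqref{eq-radial}, $\alpha_4$ is integrable on $\pO$ and $\tilde A_4=\int\alpha_4\,d\sigma$. Theorem \ref{thm-weighted}(4) then gives
\[
a_4=\int_{\pO}\alpha_4\,d\sigma+\gamma\,\#\Sigma
\]
with a constant $\gamma$ that does not depend on $\Omega$.

To compute $\gamma$, take a smoothly bounded convex domain $\Omega_0$ which agrees with $\{x_3>0\}$ near the origin. Let $\chi$ be radial, with small support, and equal to $1$ near the origin. By \eqref{eq-radial}, $\Phi_4(\chi_r)=0$ for all small $r$. So $\gamma$ is the coefficient of $t^2$ in $\int\chi\,e^{t\triangle}1$.

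The function $e^{t\triangle}1$ is the probability that the diffusion generated by $\triangle$ stays in $\Omega_0$ up to time $t$. The planar part $x_s$ of this diffusion is a Brownian motion with generator $\partial_1^2+\partial_2^2$. Given the process $|x_s|$, the increment of the third coordinate is a standard Brownian motion run with the clock $2I_t$, where $I_t=\int_0^t|x_s|^2ds$; this is the usual description of L\'evy's area \cite[Ch.~VI, \S6]{IW}. Integrating the probability of hitting the plane over the starting height gives the expected maximum of this increment, namely
\[
\ell(t,x)=\frac2{\sqrt\pi}\,\E_x\sqrt{I_t}=t\,\ell(1,x/\sqrt t).
\]
The diffusion travels a fixed distance before time $t$ with probability $O(t^\infty)$. Therefore
\begin{equation}\label{eq-loss}
\int_{\Omega_0}\chi\,(1-e^{t\triangle}1)=\int_{\R^2}\chi(x,0)\,\ell(t,x)\,dx+O(t^\infty).
\end{equation}
In Appendix \ref{app-int} we show that, for certain constants $c_1$ and $c_3$,
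\begin{equation}\label{eq-ell}
\ell(1,x)=c_1|x|+\frac{c_3}{|x|}+\ell_*(x),\qquad\ell_*\in L^1(\R^2),\qquad\int_{\R^2}\ell_*\,dx=-\frac{12\,\zeta(3)}{\pi^2}.
\end{equation}
The first two terms contribute multiples of $t^{1/2}$ and $t^{3/2}$ to \eqref{eq-loss}. By dominated convergence the third contributes $t^2\int\ell_*+o(t^2)$. Hence $\gamma=12\zeta(3)/\pi^2$. \qed

\appendix
\section{Appendix}

\subsection{Uniform regularity at noncharacteristic points}

For a single operator, the following estimate goes back to Kohn and Nirenberg \cite{KN}; see also Derridj \cite{Der}. We recall the proof because we need the uniformity of the constant.

\begin{lemma}\label{lemma-reg}
Let $B\subset\R^n$ be a ball centered at $0$, let $s$ be the last coordinate, and let $B^+$ be $B$ or $B\cap\{s>0\}$. Let the fields $V_i$ and the density $\omega$ be bounded in $C^\infty(B)$, with $\omega$ bounded below. Assume that the $V_i$ and $[V_i,V_j]$ span uniformly and, for the half-ball, that $\sum|V_is|^2$ is bounded below. Suppose that for all $\zeta\in C_c^\infty(B)$ the function $\zeta g$ lies in the $\|\cdot\|_\cV$-closure of $C_c^\infty(B^+)$. Then
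\[
\|g\|_{H^{k+1}(\frac12B^+)}\le C\big(\|Lg\|_{H^k(B^+)}+\|g\|_{L^2(B^+)}\big),
\]
where $C$ depends only on $k$, $B$ and the stated bounds.
\end{lemma}

\begin{proof}
For $g_0$ smooth and supported in a fixed compact set, $\|[V_i,V_j]g_0\|^2_{H^{-1/2}}$ equals $\langle[V_i,V_j]g_0,P_0g_0\rangle$ with $P_0$ of order zero. One integration by parts bounds this by $C\|g_0\|_\cV^2$. Hence
\begin{equation}\label{eq-half}
\|g_0\|_{H^{1/2}}\le C\|g_0\|_\cV .
\end{equation}
By closure and extension by zero, \eqref{eq-half} applies to functions satisfying the Dirichlet condition.

We treat the half-ball; for the ball, regard all variables as tangential. Let $\Lambda$ be the tangential Bessel operator of order one, let $|g|_\tau=\|\Lambda^\tau g\|$, and put
\[
\mathsf N_\tau(\zeta)=|\zeta g|_{\tau+1/2}+\sum_i|\zeta V_ig|_\tau .
\]
Caccioppoli's inequality and \eqref{eq-half} give $\mathsf N_0(\zeta)\le C(\|Lg\|+\|g\|)$.

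Take cutoffs $\zeta,\zeta_1,\zeta_2$, each equal to one near the support of the preceding one. Let $P=\zeta_1\Lambda^\tau(1+\epsilon\Lambda)^{-\tau-1}\zeta$. For $\epsilon>0$ this operator preserves the form domain, and it is bounded in order $\tau$ uniformly in $\epsilon$. Since $\partial_s$ is a combination of the $V_j$ and tangential fields, both $[V_i,P]$ and $[P^*,V_i]$ have the form $P_\tau+\sum_jP^j_{\tau-1}V_j$, with tangential operators of the indicated orders. Now
\[
\sum_i\|V_iPg\|^2=\langle PLg,Pg\rangle+\sum_i\langle V_ig,[P^*,V_i]Pg\rangle+\sum_i\langle[V_i,P]g,V_iPg\rangle .
\]
By \eqref{eq-half}, $|Pg|_{1/2}\le C\|Pg\|_\cV$. So the right side is at most
\[
C\big(|\zeta_2Lg|_{\tau-1/2}+\mathsf N_{\tau-1/2}(\zeta_2)\big)\|Pg\|_\cV .
\]
Letting $\epsilon\to0$, we obtain $\mathsf N_\tau(\zeta)\le C(|\zeta_2Lg|_{\tau-1/2}+\mathsf N_{\tau-1/2}(\zeta_2))$.

Iterate up to $\tau=k+\frac12$. This controls $|\zeta g|_{k+1}$ and $|\zeta\partial_sg|_k$. The coefficient of $\partial_s^2$ in $L$ is bounded away from zero, so the equation then controls $|\zeta\partial_s^jg|_{k+1-j}$ for $2\le j\le k+1$, by induction on $j$.
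\end{proof}

\subsection{Proof of Lemma \ref{lemma-SAL}}

Split the integral at $r=\sqrt h$, and substitute $s=h/r$ in the part $r<\sqrt h$. Taylor expansion in the variable which is at most $\sqrt h$ gives
\[
\sum_{k<N}h^k\int_{\sqrt h}^{r_0}\frac{G_{\bullet k}(r)}{r^{k+1}}\,dr+\sum_{j<N}h^j\int_{\sqrt h}^1\frac{G_{j\bullet}(s)}{s^{j+1}}\,ds+O(h^{N/2}).
\]
Each integral is its finite part plus the terms produced by the lower limit. For $j\ne k$, the coefficient $G_{jk}$ contributes $-G_{jk}h^{(j+k)/2}/(j-k)$ to the first sum and the opposite amount to the second. For $j=k$ it contributes $-G_{kk}h^k\log\sqrt h$ to each. This proves the expansion, with remainders bounded by finitely many derivatives of $G$.

Write $I[G]$ for the integral. Parameter derivatives commute with $I$, and
\[
h\partial_hI[G]=-G(h,1)+I[s\partial_sG].
\]
If all $G_{kk}$ vanish, the same holds for $s\partial_sG$. Then all derivatives of $I[G]$ with respect to $h\partial_h$ and the parameters have locally uniform expansions in powers of $h$. These must be the termwise derivatives of the expansion of $I[G]$. Hence all ordinary derivatives of $I[G]$ are bounded as $h\to0$, and $I[G]$ is smooth up to $h=0$. \qed

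\subsection{Proof of equation (\ref{eq-ell})}\label{app-int}

Put $y=|x|^2/4$. The Feynman--Kac formula for the harmonic oscillator gives
\[
\E_xe^{-\nu^2I_1/4}=\frac{e^{-y\nu\tanh\nu}}{\cosh\nu}.
\]
Since $\sqrt I=\frac2{\sqrt\pi}\int_0^\infty(1-e^{-\nu^2I/4})\nu^{-2}d\nu$, it follows that
\[
\ell(1,x)=\frac4\pi\int_0^\infty\Big(1-\frac{e^{-y\nu\tanh\nu}}{\cosh\nu}\Big)\frac{d\nu}{\nu^2}.
\]
Define $R$ by
\[
\frac{e^{-y\nu\tanh\nu}}{\cosh\nu}=e^{-y\nu^2}\Big(1+\frac{y\nu^4}3-\frac{\nu^2}2\Big)+R(\nu,y).
\]
The explicit terms produce $c_1|x|+c_3/|x|$, and $\ell_*=-\frac4\pi\int_0^\infty R\,\nu^{-2}d\nu$. For $\nu\le1$, Taylor expansion in $\nu^2$ with $y\nu^2$ fixed gives $|R|\le C\nu^4e^{-y\nu^2/2}$. Hence $\int_0^\infty|R|\,dy\le C\min(\nu^2,1)$, the case $\nu\ge1$ being obvious. So $\ell_*$ is integrable.

Using $dx=4\pi\,dy$ and the partial fraction expansion of $1/\sinh$, we get
\begin{align*}
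\int_{\R^2}\ell_*\,dx&=-16\int_0^\infty\Big(\frac1{\nu\sinh\nu}-\frac1{\nu^2}+\frac16\Big)\frac{d\nu}{\nu^2}\\
&=-16\sum_{j\ge1}\frac{2(-1)^{j+1}}{\pi^2j^2}\int_0^\infty\frac{d\nu}{\nu^2+\pi^2j^2}
=-\frac{16}{\pi^2}\sum_{j\ge1}\frac{(-1)^{j+1}}{j^3}=-\frac{12\,\zeta(3)}{\pi^2}.
\end{align*}
This proves \eqref{eq-ell}. \qed

\end{document}
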